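# Which Hilbert C\*-modules have frames? Stabilization, norming frames and reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li proved for unital commutative $A$, and Asadi and Hassanpour-Yakhdani proved in general, that all Hilbert $A$-modules have frames only if $A$ is an algebra of compact operators. We show that over any other C\*-algebra, Kasparov's stabilization theorem fails even if the standard module is replaced by sums of copies of an arbitrary fixed module, and only a Banach space embedding is required. We determine the separable C\*-algebras that have a module in which even the norm version of the frame inequality cannot hold. We also determine the C\*-algebras over which every module with a frame has a standard frame. Over a separable algebra, a module has a frame if and only if it is weakly compactly generated as a Banach space. Finally, we show that framelessness is always detected by an $\aleph_1$-generated submodule exactly when the Fodor-type Reflection Principle holds.

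## 1. Introduction

Modules are right Hilbert modules, submodules are closed, and direct sums are orthogonal. We write $\ell^2(J,A)=\bigoplus_{j\in J}A$, and $\operatorname{dens}$ for the density character. A C\*-algebra is of *compact type* if it is a $c_0$-direct sum of algebras $K(H_i)$.

For a family $(x_j)_{j\in J}$ in a Hilbert $A$-module $X$ and a finite set $F\subseteq J$, put
$$S_F(x)=\sum_{j\in F}\langle x,x_j\rangle\langle x_j,x\rangle .$$
The family is a *frame* if there are constants $0<c\le C$ such that
$$c\langle x,x\rangle\le \sup_F S_F(x)\le C\langle x,x\rangle\quad\text{in }A^{**}\qquad(x\in X).\tag{1}$$
A frame is *standard* if $S_F(x)$ always converges in norm, and *Parseval* if $c=C=1$. We call the family a *norming frame* if it only satisfies
$$c\|x\|^2\le\sup_F\|S_F(x)\|\le C\|x\|^2\qquad(x\in X).\tag{2}$$
If (1) holds with the supremum taken in some faithful representation of $A$, then so does (2). For norm convergent sums, condition (2) was studied by Arambašić [Ar].

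### Known results

Frank and Larson [FL, Problem 8.1] asked whether every Hilbert module has a frame. Li [Li] proved that for unital commutative $A$ this holds exactly when $\dim A<\infty$, and that the same is true of Kasparov stabilization for arbitrary modules. Amini, Asadi, Elliott and Khosravi [AAEK] treated nonunital commutative algebras. The best result so far is the following. Its "if" part is due to Bakić and Guljaš [BG].

> **Theorem** (Asadi and Hassanpour-Yakhdani [AH], November 2026). Every Hilbert $A$-module has a frame if and only if $A$ is of compact type. Otherwise there is a frameless module with $\aleph_1$ generators.

Fufaev [Fu] gave commutative examples that have a frame but no standard frame.

### New results

The first theorem strengthens the characterizations in [Li] and [AH]. It shows that no choice of standard module repairs the stabilization theorem, even if the embedding ignores the inner product and the module action.

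**Theorem A.** *For every C\*-algebra $A$ the following are equivalent.*

1. *$A$ is of compact type.*
2. *Every Hilbert $A$-module $X$ satisfies $X\oplus\ell^2(J,A)\cong\ell^2(J,A)$ for some $J$.*
3. *There is a Hilbert $A$-module $U$ such that every Hilbert $A$-module embeds, as a Banach space, in a direct sum of copies of $U$.*
4. *Every Hilbert $A$-module embeds, as a Banach space, in a Hilbert $A$-module with a frame.*

*More precisely, suppose that (1) fails and $\kappa$ is an infinite cardinal. Then some Hilbert $A$-module has no Banach space embedding into any direct sum of Hilbert modules of density at most $\kappa$, over any C\*-algebra.*

Here an embedding is a linear homeomorphism onto a closed subspace.

For norming frames the dividing line is different. We need two conditions on $A$.

- **(C)** If $b_j,a\in A_+$ and $\sum_{j\in F}b_j\le a$ for all finite $F$, then only countably many $b_j$ are nonzero.
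- **(E)** For every sequence $(b_n)$ in $A_+$ with bounded partial sums and every nonzero closed right ideal $R$, there is a nonzero $d\in R$ such that $\sum_n d^*b_nd$ converges in norm.

Condition (C) holds if $A$ has a faithful state, and so for all separable $A$. For $C(Z)$ it is the countable chain condition (ccc) on $Z$; see Section 2. Condition (E) is a form of Egorov's theorem.

**Theorem B.** *If a C\*-algebra $A$ fails* (E), *then some Hilbert $A$-module has no norming frame. If $A$ satisfies* (C) *and* (E), *then every Hilbert $A$-module has a norming frame with $c=C=1$. Moreover:*

1. *For separable $A$, all Hilbert $A$-modules have norming frames if and only if $A$ has an essential ideal of compact type.*
2. *For a compact Hausdorff ccc space $Z$, all Hilbert $C(Z)$-modules have norming frames if and only if every meagre subset of $Z$ is nowhere dense.*

Thus $C[0,1]$, and every separable simple non-elementary C\*-algebra, has a module for which (1) cannot hold in *any* faithful representation. This is stronger than being frameless: over $C(\mathbb N\cup\{\infty\})$ there are frameless modules, but all modules have norming frames. We do not settle whether (E) suffices without (C).

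The next two theorems concern individual modules.

**Theorem C.** *Let $A$ be any C\*-algebra. Every Hilbert $A$-module that has a frame has a standard frame if and only if $A$ satisfies* (C).

Call a module *split* if it is a direct sum of countably generated submodules.

**Theorem D.** *For a Hilbert module $X$ over a separable C\*-algebra $A$, the following are equivalent.*

1. *$X$ has a frame.*
2. *$X$ is split.*
3. *$X\oplus\ell^2(J,A)\cong\ell^2(J,A)$ for some $J$.*
4. *The Banach space $X$ is weakly compactly generated.*
5. *The Banach space $X$ is weakly Lindelöf determined.*

*In particular, over separable algebras, having a frame is a Banach space invariant and passes to all submodules.*

The frameless module of [AH] has $\aleph_1$ generators. The last theorem decides whether obstructions of that size are the only ones. The Fodor-type Reflection Principle (FRP) is recalled in Section 6.

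**Theorem E.** *Let $A$ be separable and not of compact type. Then* FRP *is equivalent to the statement that every frameless Hilbert $A$-module has a frameless submodule with $\aleph_1$ generators.*

This statement therefore fails in Gödel's $L$ and holds under Martin's Maximum. It is independent of ZFC if a supercompact cardinal is consistent.

## 2. Preliminaries

We use the following standard facts.

**(F1)** A split module has a standard Parseval frame and satisfies $X\oplus\ell^2(J,A)\cong\ell^2(J,A)$ for some $J$. This follows by applying Kasparov's theorem [K] to each summand. For the frame one works over the unitization, as in [FL].

**(F2)** Over an algebra of compact type, every module has an orthonormal basis [BG] and hence is split.

**(F3)** If $A$ is not of compact type, the spectrum of some positive element has a nonzero accumulation point ([D2, 4.7.20]; see also [AH, Proposition 2.3]). Functional calculus then gives commuting positive elements $e,a_0,a_1,\dots\in A$ of norm one with
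$$a_na_m=0\quad(n\ne m),\qquad ea_n=a_n.\tag{3}$$

**(F4)** The positive operator $T_F\colon x\mapsto\sum_{j\in F}x_j\langle x_j,x\rangle$ has the same norm as the matrix $(\langle x_i,x_j\rangle)_{i,j\in F}$. This norm therefore does not depend on the ambient module. It equals $\|\sum_Fx_jx_j^*\|$ when $X$ is a space of Hilbert space operators with $\langle x,y\rangle=x^*y$. The upper bound in (2) gives $\|T_F\|\le C$, and hence
$$S_F(x)\le C\langle x,x\rangle,\qquad \Big\|\sum_Fx_jd_j\Big\|^2\le C\Big\|\sum_Fd_j^*d_j\Big\|\quad(d_j\in A).$$

**(F5)** A sum of $n$ pairwise orthogonal elements of the unit ball has norm at most $\sqrt n$. So for a bounded linear functional $f$ on $\bigoplus X_i$ and $\delta>0$, only finitely many $i$ satisfy $\|f|_{X_i}\|>\delta$.

If $\lambda$ is infinite and $\operatorname{dens}A\le\lambda$, then a family in $A_+$ with bounded finite sums has at most $\lambda$ nonzero members. Indeed, $\lambda$ states separate the points of $A$, and each state is nonzero on only countably many members.

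For $C(Z)$, condition (C) clearly implies the ccc. Conversely, let $Z$ be ccc and $\sum b_j\le1$, and fix $n$. Each point lies in at most $n$ of the sets $U_j=\{b_j>1/n\}$. So every nonempty open set contains a nonempty open set that meets at most $n$ of them. A maximal disjoint family of such sets is countable and has dense union. Hence only countably many $U_j$ are nonempty, and (C) follows.

**Lemma 2.1.** *Let $\lambda$ be infinite. Suppose $X$ is generated by a family in which each member is orthogonal to all but at most $\lambda$ others. Then $X$ is a direct sum of submodules with at most $\lambda$ generators each.*

*Proof.* Join two generators when they are not orthogonal. The components of this graph have size at most $\lambda$ and generate mutually orthogonal submodules. ∎

**Lemma 2.2.** *Let $(x_j)$ be a frame of $X$. Then it generates $X$. If $\lambda$ is infinite and $\operatorname{dens}A\le\lambda$, then $X$ is a direct sum of submodules of density at most $\lambda$. If the frame is standard, or if $A$ satisfies* (C), *then $X$ is split.*

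*Proof.* Let $Y$ be the submodule generated by the frame, and let $f$ be a bounded linear functional on $X$ that vanishes on $Y$. Extend $f$ to the linking algebra of $X$ and write it as a matrix coefficient of a representation. This gives a positive functional $\varphi$ on $A$ with $|f(x)|^2\le\varphi(\langle x,x\rangle)$.

Let $L$ be the Hilbert space obtained from $X$ and the form $\varphi(\langle\cdot,\cdot\rangle)$. By (1), the operators induced on $L$ by the $T_F$ increase strongly to an operator $T$ with $c\le T\le C$. Their ranges lie in the closure of the image of $Y$, and $T$ is onto. So the image of $Y$ is dense in $L$, and $f=0$. By the Hahn–Banach theorem, $Y=X$.

For fixed $i$, the elements $\langle x_i,x_j\rangle\langle x_j,x_i\rangle$ have finite sums at most $C\langle x_i,x_i\rangle$. So at most $\lambda$ of them are nonzero. Only countably many are nonzero if the sum converges in norm or if (C) holds. Apply Lemma 2.1. ∎

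## 3. Tree modules and the proof of Theorem A

Trees underlie the examples in [Li] and [AH]. We use a version in which both the tree and the coefficients are arbitrary. Write $\omega=\{0,1,2,\dots\}$.

Represent $A$ faithfully and nondegenerately on $H$. Fix $e\in A_+$ of norm one, and $a_n\in A_+$ with $\sum_na_n^2\le1$. Infinite operator sums are taken in the strong topology. Put $r=(1-\sum_na_n^2)^{1/2}\in B(H)$.

Let $\Lambda$ be a set. For $s\in\Lambda^{<\omega}$ of length $|s|$, and for $\eta\in\Lambda^\omega$, define operators $H\to\ell^2(\Lambda^{<\omega}\sqcup\Lambda^\omega)\otimes H$ by
$$u_sh=\delta_s\otimes a_{|s|}h,\qquad v_\eta h=\delta_\eta\otimes rh+\sum_n\delta_{\eta|n}\otimes a_nh,\qquad \xi_\eta=v_\eta e .$$
Each $v_\eta$ is an isometry, and
$$u_s^*u_t=\delta_{st}a_{|s|}^2,\qquad u_s^*v_\eta=\begin{cases}a_{|s|}^2&s\subset\eta,\\0&\text{otherwise,}\end{cases}\qquad v_\eta^*v_\nu=\sum_{n:\ \eta|n=\nu|n}a_n^2\quad(\eta\ne\nu).$$
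The last sum is finite, so it lies in $A$.

For $B\subseteq\Lambda^\omega$, let $X(B)$ be the norm closed span of the spaces $\xi_\eta A$ and $u_{\eta|n}A$, where $\eta\in B$ and $n\in\omega$. It is a Hilbert $A$-module with $\langle x,y\rangle=x^*y$. An approximate unit shows that it contains these $\xi_\eta$ and $u_{\eta|n}$.

**For the rest of this section, $A$ is not of compact type and $e,a_n$ satisfy (3).** Choose states $\varphi_n$ with $\varphi_n(a_n^2)=1$. Then $\varphi_n(e^2)=1$, and $\varphi_n(a_m^2)=0$ for $m\neq n$.

### Proof of Theorem A

Facts (F1) and (F2) give (1)⇒(2) and (1)⇒(4). Taking $U=A$ gives (2)⇒(3). The last assertion of the theorem gives (3)⇒(1), and together with Lemma 2.2 it gives (4)⇒(1).

We prove the last assertion by finding a subspace in the spirit of the Johnson–Lindenstrauss space [JL]. Choose a cardinal $\lambda\ge\kappa$ of countable cofinality. By König's theorem, $\lambda^{\aleph_0}>\lambda$. Let $X=X(\lambda^\omega)$, and let $V\subseteq X$ be the closed complex linear span of the $\xi_\eta$.

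For a finite sum $z=\sum c_\eta\xi_\eta$ with $c_\eta\in\mathbb C$, put
$$c(s)=\sum_{\eta\supset s}c_\eta,\qquad q_n=\sum_{|s|=n}|c(s)|^2,\qquad q=\sum_\eta|c_\eta|^2 .$$
Since $q_n=q$ for large $n$,
$$\|z\|^2=\Big\|e\Big(qr^2+\sum_nq_na_n^2\Big)e\Big\|\le\sup_nq_n.$$

Consider the finite sums $y=\sum_{|s|=n}d_su_s$ with $d_s\in\mathbb Q+i\mathbb Q$ and $\sum|d_s|^2\le1$. The functional $\varphi_n(\langle y,\cdot\rangle)$ has norm at most one and sends $z$ to $\sum\overline{d_s}\,c(s)$. These functionals form a set $N$ of size at most $\lambda$. It follows that $\|z\|^2=\sup_nq_n$ for finite sums, and that
$$\|z\|=\sup_{f\in N}|f(z)|\qquad(z\in V).$$
In particular $\|\xi_\eta-\xi_\nu\|=\sqrt2$ for $\eta\ne\nu$, so $\operatorname{dens}V>\lambda$.

Suppose that $\Phi\colon X\to W=\bigoplus W_i$ is an embedding, with $\operatorname{dens}W_i\le\kappa$ for all $i$. Extend each $f\circ\Phi^{-1}$, for $f\in N$, to a functional on $W$ of norm at most $\|\Phi^{-1}\|$. By (F5), each extension vanishes on all but countably many $W_i$. So all the extensions factor through the projection $P$ onto a sum of at most $\lambda$ of the $W_i$. Therefore
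$$\|z\|\le\|\Phi^{-1}\|\,\|P\Phi z\|\qquad(z\in V).$$
This gives $\operatorname{dens}V\le\operatorname{dens}PW\le\lambda$, a contradiction. ∎

### Which tree modules have frames

The following criterion is needed in Section 6. Call $B\subseteq\Lambda^\omega$ *thin* if there is a function $n\colon B\to\omega$ such that $\eta\mapsto\eta|n(\eta)$ is countable-to-one. Any pointwise larger function then also works, because a finite sequence has finitely many initial segments. Countable sets, subsets of thin sets, and countable unions of thin sets are thin.

**Proposition 3.1.** *$X(B)$ has a frame if and only if $B$ is thin.*

*Proof.* Let $B$ be thin. Replace each generator $\xi_\eta$ by $\xi_\eta-\sum_{n<n(\eta)}u_{\eta|n}$. This element is supported on the coordinates $\eta$ and $\eta|n$ for $n\ge n(\eta)$. Now each generator uses countably many coordinates, and each coordinate is used by countably many generators. By Lemma 2.1, $X(B)$ is split.

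For the converse we adapt the state argument of [AH]. Let $(x_j)$ be a frame, and write $\|a\|_\psi=\psi(a^*a)^{1/2}$. For each node $s$, the set
$$J_s=\{j:\|\langle x_j,u_s\rangle\|_{\varphi_{|s|}}>0\}$$
is countable. The element $w=\xi_\eta-u_{\eta|n}$ satisfies $\varphi_n(\langle w,w\rangle)=\varphi_n(e^2-a_n^2)=0$. Hence
$$\|\langle x_j,\xi_\eta\rangle\|_{\varphi_n}=\|\langle x_j,u_{\eta|n}\rangle\|_{\varphi_n}.\tag{4}$$

Let $\varphi$ be a weak\* cluster point of $(\varphi_n)$. Then $\varphi(e^2)=1$, and $\varphi(a_m^2)=0$ for all $m$. For each $\eta\in B$, the lower frame bound gives an index $j(\eta)$ with $\|\langle x_{j(\eta)},\xi_\eta\rangle\|_\varphi>0$. By (4), there is $n(\eta)$ with $j(\eta)\in J_{\eta|n(\eta)}$.

It remains to show that $\eta\mapsto j(\eta)$ is countable-to-one. Each $x_j$ lies in the submodule generated by the $u_s$ and by the $\xi_\nu$ with $\nu$ in some countable set $B_j$. If $\eta\notin B_j$, then $\langle x_j,\xi_\eta\rangle$ lies in the closed left ideal generated by the $a_m$, on which $\|\cdot\|_\varphi$ vanishes. Thus $\eta\in B_{j(\eta)}$, as required. ∎

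## 4. Proof of Theorem B

### A module with no norming frame

The strategy resembles Dixmier's construction of a pre-Hilbert space without an orthonormal basis [D1]. Here the module must be complete. We use a small submodule that has zero orthogonal complement but is annihilated by many module functionals. That such functionals can exist was discovered by Kaad and Skeide [KS]; see also [Ma].

Let $(b_n)$ and $R$ witness the failure of (E). Choose a positive $e\in R$ of norm one. Fix $0<\varepsilon<1$, rescale the $b_n$ so that $\sum b_n\le\varepsilon^2$, and put $a_n=b_n^{1/2}$. The operator $r$ of Section 3 is now invertible.

Choose an infinite cardinal $\lambda\ge\operatorname{dens}A$ of countable cofinality, and a set $B\subseteq\lambda^\omega$ of size $\lambda^+$. If (C) holds, the argument also works with $\lambda=\aleph_0$. Let $X_\varepsilon=X(B)$, formed from these $e$ and $a_n$.

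For $x\in X_\varepsilon$, write $xh=\sum_t\delta_t\otimes x(t)h$, and put $d_\eta(x)=r^{-1}x(\eta)$ for $\eta\in B$. Let $Q_{\eta,N}$ be the projection onto the coordinates $\eta|n$ with $n\ge N$. Every $x\in X_\varepsilon$ has the following properties.

- (a) $x(s)\in\overline{a_{|s|}A}$ for finite sequences $s$, and $d_\eta(x)\in R$ for $\eta\in B$.
- (b) $x(\eta)=0$ for all but countably many $\eta\in B$.
- (c) $\|Q_{\eta,N}(x-v_\eta d_\eta(x))\|\to0$ as $N\to\infty$, for each $\eta\in B$.

These are immediate for $x=u_sa$ and $x=\xi_\nu a$, where the expression in (c) is eventually zero. They pass to finite sums and to norm limits. For (c), this uses the fact that the linear maps involved are bounded uniformly in $N$.

**Claim.** *If $x\in X_\varepsilon$ is orthogonal to all the generators $u_s$, then $x=0$.*

We have $a_{|s|}x(s)=0$, so (a) gives $x(s)=0$ for all finite $s$. Fix $\eta\in B$ and let $d=d_\eta(x)\in R$. By (c),
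$$\Big\|\sum_{n\ge N}d^*b_nd\Big\|=\|Q_{\eta,N}v_\eta d\|^2\longrightarrow0 .$$
So $\sum d^*b_nd$ converges in norm, and the choice of $(b_n)$ and $R$ forces $d=0$. All coordinates of $x$ vanish, which proves the claim.

Now let $(x_j)$ be a norming frame of $X_\varepsilon$ with bounds $c,C$. Each $u_s$ is non-orthogonal to at most $\lambda$ of the $x_j$, and there are at most $\lambda$ nodes $s$. By the claim, at most $\lambda$ of the $x_j$ are nonzero. By (b), there is $\eta\in B$ with $x_j(\eta)=0$ for all $j$.

Let $w$ be the operator obtained from $\xi_\eta$ by deleting its $\eta$-coordinate. Then $\|w\|\le\varepsilon$, and $x_j^*\xi_\eta=x_j^*w$ for all $j$. By (F4),
$$\|S_F(\xi_\eta)\|=\Big\|w^*\Big(\sum_Fx_jx_j^*\Big)w\Big\|\le C\varepsilon^2 .$$
Since $\|\xi_\eta\|=1$, we get $c\le C\varepsilon^2$.

Finally let $X=\bigoplus_{m\ge2}X_{1/m}$. A norming frame of $X$ would project to a norming frame of each summand with the same bounds. Then $c\le C/m^2$ for all $m$, which is impossible. So $X$ has no norming frame. Under (C), this $X$ can be taken to have $\aleph_1$ generators.

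### Existence under (C) and (E)

Let $X$ be any Hilbert $A$-module. Let $Y$ be generated by a maximal family of pairwise orthogonal nonzero elements. Then $Y^\perp=0$ and $Y$ is split. Let $(y_j)$ be a standard Parseval frame of $Y$, and form $S_F$ and $T_F$ from it.

By (F4), $S_F(x)\le\langle x,x\rangle$ for all $x\in X$. For $z\in Y$ we have $T_Fz\to z$, because
$$\|z-T_Fz\|^2\le\|\langle z,z\rangle-S_F(z)\|.$$

Let $\|x\|=1$ and $0<t<1$. Put $R=\overline{(\langle x,x\rangle-t)_+A}$, which is nonzero. Every $d\in R$ satisfies $d^*\langle x,x\rangle d\ge t\,d^*d$.

By (C), only countably many $\langle y_j,x\rangle$ are nonzero. By (E), there is $d\in R$ of norm one such that $S_F(xd)=d^*S_F(x)d$ converges in norm. By (F4), $T_F(xd)$ then converges to some $y\in Y$. For $z\in Y$,
$$\langle z,y\rangle=\lim_F\langle T_Fz,xd\rangle=\langle z,xd\rangle .$$
Since $Y^\perp=0$, we get $xd=y\in Y$. Hence $d^*S_F(x)d\to d^*\langle x,x\rangle d$, and so $\sup_F\|S_F(x)\|\ge t$. Letting $t\to1$ proves (2) with $c=C=1$.

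It remains to identify (E) in the two special cases.

### Separable algebras

Suppose $A$ has an essential ideal $I$ of compact type. A nonzero closed right ideal $R$ contains a nonzero positive element of $I$. By functional calculus it therefore contains a minimal projection $p$ of $I$. Since $pAp=\mathbb Cp$, the series $\sum pb_np$ converges. So (E) holds.

Conversely, suppose there is no such ideal. Each nonzero projection $p$ with $pAp=\mathbb Cp$ generates an elementary ideal, so together these projections generate an ideal of compact type. Its annihilator $R$ is a nonzero ideal containing no such projection. Every nonzero hereditary subalgebra of $R$ is therefore infinite-dimensional, and so contains a sequence of orthogonal positive elements of norm one.

Let $(h_k)_{k\ge1}$ be dense in the positive norm-one elements of $R$. For each $k$, choose such a sequence $(b_{k,n})_n$ in the hereditary subalgebra generated by $(h_k-\frac12)_+$. The countable family $(2^{-k}b_{k,n})$ has finite sums at most $1$.

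Given $d\in R$ of norm one, pick $k$ with $\|dd^*-h_k\|<\frac14$. For $b=b_{k,n}$ we have $b^{1/2}h_kb^{1/2}\ge b/2$. Hence, for every $n$,
$$\|d^*b_{k,n}d\|=\|b^{1/2}dd^*b^{1/2}\|\ge\tfrac14 .$$
The terms of $\sum_{k,n}2^{-k}d^*b_{k,n}d$ do not tend to zero, so (E) fails.

### Commutative algebras

Let $Z$ be compact Hausdorff and ccc. Suppose that meagre sets are nowhere dense, and let $(b_n)$ and $R=C_0(U)$ be as in (E). The pointwise sum $g=\sum b_n$ is of Baire class one, so its set of discontinuities is meagre. Thus $g$ is continuous on a nonempty open subset of $U$. Take $d\neq0$ with compact support in that subset. By Dini's theorem, $\sum|d|^2b_n$ converges uniformly. So (E) holds.

Conversely, suppose that $N_k$ ($k\ge1$) are closed nowhere dense sets and that $\overline{\bigcup N_k}$ contains a nonempty open set $U$. A maximal disjoint family of nonempty cozero sets in $Z\setminus N_k$ is countable. So there is a continuous $f_k\ge0$ that vanishes on $N_k$ and is positive on a dense set. For $n\ge0$ put
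$$b_{k,n}=\min(1,(n+1)f_k)-\min(1,nf_k).$$
Then $\sum_nb_{k,n}=1_{\{f_k>0\}}$.

Suppose $d\in C_0(U)$ and $\sum_{k,n}2^{-k}|d|^2b_{k,n}$ converges uniformly. Then each function $|d|^21_{\{f_k>0\}}$ is continuous, and so equals $|d|^2$. Thus $d$ vanishes on every $N_k$, and $d=0$. So (E) fails. This completes the proof of Theorem B. ∎

## 5. Individual modules

### Proof of Theorem C

If (C) holds, apply Lemma 2.2 and (F1). Suppose that (C) fails. By Lemma 2.2, it suffices to construct a module that has a frame and is not split.

There are $\delta>0$, a positive contraction $a\in A$, and a family of $\aleph_1$ positive elements of norm at least $\delta$ whose finite sums are at most $a$. All these elements lie in $R=\overline{aA}$.

For each countable limit ordinal $\alpha$, choose a strictly increasing sequence of successor ordinals $\alpha_n$ with supremum $\alpha$. Consider the graph on $\omega_1$ whose edges are the pairs $\{\alpha_n,\alpha\}$. Reindex our family by these edges, writing its members as $b_{\beta\gamma}=b_{\gamma\beta}$. Put $b_{\beta\gamma}=0$ if $\{\beta,\gamma\}$ is not an edge.

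Let $H$ be the universal representation space of $A$. For $b\geq 0$,
$$-\begin{pmatrix}b&0\\0&b\end{pmatrix}\le\begin{pmatrix}0&b\\b&0\end{pmatrix}\le\begin{pmatrix}b&0\\0&b\end{pmatrix}.$$
Summing over edges shows that all finite sections of the matrix $(b_{\beta\gamma})$ lie between $-1$ and $1$. So $G=1+\frac12(b_{\beta\gamma})$ is an operator on $\ell^2(\omega_1)\otimes H$ with $\frac12\le G\le\frac32$.

Let $X$ be the module $\bigoplus_{\beta<\omega_1}R$ of columns, with the equivalent inner product $\langle y,z\rangle=y^*Gz$. We have $y^*Gz\in A$ and $(Gy)_\beta\in R$, first for finitely supported columns and then by continuity.

*$X$ has a frame.* The module $R$ is singly generated, so it has a standard Parseval frame $(f_m)$. Let $x_{\beta,m}$ be the column with $f_m$ in place $\beta$ and zeros elsewhere. Then, in $A^{**}$,
$$\sum_{\beta,m}\langle y,x_{\beta,m}\rangle\langle x_{\beta,m},y\rangle=\sum_\beta(Gy)_\beta^*(Gy)_\beta=y^*G^2y .$$
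This lies between $\frac12\langle y,y\rangle$ and $\frac32\langle y,y\rangle$.

*$X$ is not split.* Let $X^\alpha$ consist of the columns supported below $\alpha$. For $\alpha<\omega_1$ this submodule is countably generated, and every countably generated submodule lies in some $X^\alpha$.

Suppose $X=\bigoplus X_i$ with each $X_i$ countably generated. Alternately enlarge a countable ordinal and a countable set of indices $i$, infinitely many times. This yields a countable limit ordinal $\alpha$ such that $X^\alpha$ is a sum of some of the $X_i$. In particular, $X^\alpha$ is orthogonally complemented.

Let $z$ be the column with $a^{1/2}$ in place $\alpha$, and let $y$ be its projection onto $X^\alpha$. Since $z-y\perp X^\alpha$, we have $(Gy)_\beta=(Gz)_\beta$ for $\beta<\alpha$. Writing $b=b_{\alpha_n\alpha}$ and using $bab\ge b^3$, we get
$$\|(Gy)_{\alpha_n}\|=\tfrac12\|ba^{1/2}\|\ge\tfrac12\delta^{3/2}\qquad\text{for all }n.$$

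On the other hand, $(Gy')_{\alpha_n}\to0$ for every $y'\in X^\alpha$. It suffices to check this when $y'$ is supported at a single $\gamma<\alpha$. Then $(Gy')_{\alpha_n}=0$ once $\alpha_n>\gamma$, because a successor ordinal has no neighbour below itself. Taking $y'=y$ gives a contradiction. ∎

### Proof of Theorem D

A Banach space is *weakly compactly generated* (WCG) if it is the closed span of a weakly compact set. It is *weakly Lindelöf determined* (WLD) if and only if it has a linearly dense subset $\Gamma$ such that every bounded functional vanishes at all but countably many points of $\Gamma$. WCG spaces are WLD by the Amir–Lindenstrauss theorem, and closed subspaces of WLD spaces are WLD. For these facts see [HMVZ, Chapters 5 and 6].

Lemma 2.2 and (F1) give (1)⇔(2)⇒(3), and (4)⇒(5) was just recalled.

(2)⇒(4). Write $X=\bigoplus X_i$ with each $X_i$ countably generated, hence separable. Choose a linearly dense sequence $(x_{i,n})_{n\ge1}$ in $X_i$ with $\|x_{i,n}\|\le1/n$. By (F5), every weak neighbourhood of $0$ contains all but finitely many $x_{i,n}$. So $\{0\}\cup\{x_{i,n}\}_{i,n}$ is weakly compact, and it is linearly dense.

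(3)⇒(5). The module $\ell^2(J,A)$ is split, hence WCG. Its closed subspace $X$ is therefore WLD.

(5)⇒(2). Take $\Gamma$ as above, and a sequence $(\psi_m)$ of bounded functionals separating the points of $A$. For $x\in\Gamma$, each functional $\psi_m(\langle x,\cdot\rangle)$ is nonzero at only countably many points of $\Gamma$. So $x$ is orthogonal to all but countably many members of $\Gamma$. Apply Lemma 2.1.

The final assertion follows from (5). ∎

## 6. Proof of Theorem E

The principle FRP of Fuchino, Juhász, Soukup, Szentmiklóssy and Usuba [FJSSU] is the following statement.

> Let $\kappa\ge\aleph_2$ be regular, let $S\subseteq\{\alpha<\kappa:\operatorname{cf}\alpha=\omega\}$ be stationary, and let $g$ assign a countable set $g(\alpha)\subseteq\kappa$ to each $\alpha\in S$. Then there is $I\subseteq\kappa$, of size $\aleph_1$ and cofinality $\omega_1$, such that:
>
> - $g(\alpha)\subseteq I$ for all $\alpha\in S\cap I$;
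> - every function $f$ on $S\cap I$ with $f(\alpha)\in g(\alpha)\cap\alpha$ is constant on a set stationary in $\sup I$.

FRP follows from Martin's Maximum. It implies that every such $S$ reflects, so it fails in $L$; see [FJSSU].

Fuchino [Fc] proved an analogue of Theorem E for orthonormal bases of pre-Hilbert spaces. Related reflection results for WCG spaces and Corson compacta appear in [MP] and [FM].

### FRP implies reflection

Assume FRP. Suppose that all submodules of $X$ with at most $\aleph_1$ generators have frames. We show by induction on $\kappa=\operatorname{dens}X$ that $X$ is split. By Theorem D we may assume that $\kappa\ge\aleph_2$. By induction, all submodules of density less than $\kappa$ are split.

Represent $A$ faithfully on a separable Hilbert space $H$. Embedding $X\otimes_AH$ in $\ell^2(\kappa)$, we realize $X$ inside $B(H,\ell^2(\kappa))$, with $\langle x,y\rangle=x^*y$. Each $x\in X$ has countable support
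$$\operatorname{supp}x=\{\beta<\kappa:x^*\delta_\beta\ne0\}.$$
For $J\subseteq\kappa$, let $P_J$ be the projection onto $\ell^2(J)$.

**Lemma 6.1.** *If $Y\subseteq X$ is a split submodule, then $\kappa$ has a partition into countable blocks $b$ such that each $P_bY$ is a separable submodule of $Y$ and $Y=\bigoplus_bP_bY$.*

*Proof.* Write $Y=\bigoplus Y_i$ with each $Y_i$ separable and nonzero. Each $Y_i$ has countable support. The spaces $\overline{Y_iH}$ are mutually orthogonal, so each $\beta$ lies in only countably many of these supports. Consider the equivalence relation on $\kappa$ generated by lying in the support of a common $Y_i$. Its classes are countable, and we take them as the blocks. ∎

**Case 1: $\kappa$ is singular.** Let $\mu=\operatorname{cf}\kappa$. Then $X$ is the closure of a union of $\mu$ submodules $Y_i$ of density less than $\kappa$. Apply Lemma 6.1 to each $Y_i$.

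The finest common coarsening of these $\mu$ partitions has blocks of size at most $\mu$. For each such block $b$, we have $P_bY_i\subseteq Y_i$ and $\operatorname{dens}P_bY_i\le\mu$. Hence the $P_bX$ are mutually orthogonal submodules of $X$ of density at most $\mu<\kappa$, and they generate $X$. Each is split, so $X$ is split. This step does not use FRP.

**Case 2: $\kappa$ is regular.** Let $(x_\beta)_{\beta<\kappa}$ be dense in $X$, and let $X_\alpha$ be generated by $\{x_\beta:\beta<\alpha\}$. This is a continuous chain with union $X$. The limit ordinals $\alpha$ for which $X_\alpha$ is supported in $\alpha$ form a club $K$. Put
$$S_0=\{\alpha\in K:P_\alpha X\not\subseteq X_\alpha\}.$$
For $\alpha\in S_0$, choose $z_\alpha\in X$ with $P_\alpha z_\alpha\notin X_\alpha$.

We claim that the points of $S_0$ of cofinality $\omega$ form a nonstationary set. Suppose not. Intersecting with a club gives a stationary set $S$ of such points with $z_\beta\in X_\alpha$ whenever $\beta<\alpha$ are in $S$. Apply FRP to $g(\alpha)=\{0\}\cup\operatorname{supp}z_\alpha$ to obtain $I$.

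For $J\subseteq I$, let $Y_J$ be generated by $\{z_\beta:\beta\in S\cap J\}$. The module $Y=Y_I$ is supported in $I$ and is split. Take its blocks from Lemma 6.1. Build a continuous increasing chain $(J_\nu)_{\nu<\omega_1}$ of countable sets with union $I$ such that:

- $J_{\nu+1}$ contains an ordinal greater than $\sup J_\nu$;
- for each block $b$ that meets $J_\nu$, we have $b\cap I\subseteq J_{\nu+1}$ and $P_bY\subseteq Y_{J_{\nu+1}}$.

This is possible because each $P_bY$ is separable. For limit $\nu$, put $\delta_\nu=\sup J_\nu$. Then $J_\nu\subseteq\delta_\nu$ and $P_{J_\nu}Y\subseteq Y_{J_\nu}$. These $\delta_\nu$ form a club in $\sup I$.

Let $\alpha=\delta_\nu\in S\cap I$. If $g(\alpha)\cap\alpha\subseteq J_\nu$, then
$$P_\alpha z_\alpha=P_{J_\nu}z_\alpha\in Y_{J_\nu}\subseteq X_\alpha,$$
contrary to the choice of $z_\alpha$. So we can choose $f(\alpha)\in(g(\alpha)\cap\alpha)\setminus J_\nu$. Put $f=0$ on the rest of $S\cap I$.

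Every element of $I$ lies in $J_\nu$ for all large $\nu$. Hence every fibre of $f$ meets the club $\{\delta_\nu\}$ in a bounded set. This contradicts the choice of $I$ and proves the claim.

So there is a club $D\subseteq K$ with $P_\gamma X=X_\gamma$ for all $\gamma\in D$ of cofinality $\omega$. Let $\alpha$ be a limit point of $D$ of uncountable cofinality, and let $x\in X$. Choose $\gamma\in D\cap\alpha$ of cofinality $\omega$ above the countable set $\operatorname{supp}x\cap\alpha$. Then $P_\alpha x=P_\gamma x\in X_\alpha$.

Thus $P_\alpha X=X_\alpha$ on the club consisting of $0$ and the limit points of $D$. By continuity of the chain, $X$ is the direct sum of the submodules $(P_{\alpha'}-P_\alpha)X$, where $\alpha<\alpha'$ run over consecutive points of this club. Each has density less than $\kappa$, so $X$ is split.

### Reflection implies FRP

Assume the reflection statement for $A$. We first note a consequence.

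$(*)$ *If every subset of $B\subseteq\Lambda^\omega$ of size at most $\aleph_1$ is thin, then $B$ is thin.*

Indeed, a submodule of $X(B)$ with $\aleph_1$ generators lies in $X(B')$ for some $B'\subseteq B$ of size at most $\aleph_1$. It has a frame by Proposition 3.1 and Theorem D. So $X(B)$ has a frame, and $B$ is thin by Proposition 3.1.

The rest is a ladder system argument of a kind familiar from the literature on FRP. Let $\kappa,S,g$ be as in the statement of FRP. Let $K$ be the club of those $\gamma<\kappa$ for which $g(\alpha)\subseteq\gamma$ for all $\alpha\in S\cap\gamma$.

For $\alpha\in S\cap K$, choose $\eta_\alpha\colon\omega\to\alpha$ whose range is cofinal in $\alpha$ and contains $g(\alpha)\cap\alpha$. These sequences are distinct. Call $M\subseteq S\cap K$ thin if $\{\eta_\alpha:\alpha\in M\}$ is thin.

By Fodor's lemma, every map $\alpha\mapsto\eta_\alpha|n(\alpha)$ on $S\cap K$ is constant on a stationary set. So $S\cap K$ is not thin. By $(*)$, it has a non-thin subset of size $\aleph_1$.

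Let $\delta<\kappa$ be least such that some such subset $M$ is contained in $\delta$. All subsets of $M$ that are bounded below $\delta$ are thin. Since singletons and countable unions of thin sets are thin, $\delta$ is a limit ordinal of uncountable cofinality and $M$ is cofinal in $\delta$. Hence $\operatorname{cf}\delta=\omega_1$ and $\delta\in K$. The closure $I$ of $M$ under $g$ is therefore a cofinal subset of $\delta$ of size $\aleph_1$.

We show that $I$ is as required. Suppose that $f(\alpha)\in g(\alpha)\cap\alpha$ for $\alpha\in S\cap I$, and that no fibre of $f$ is stationary in $\delta$. For each $\beta$, choose a club $D_\beta\subseteq\delta$ that contains $0$ and misses $f^{-1}(\beta)$. For $\alpha\in M$ put
$$\gamma(\alpha)=\max(D_{f(\alpha)}\cap\alpha).$$
The maximum exists because $D_{f(\alpha)}$ is closed and does not contain $\alpha$. Each set
$$M_{\beta,\gamma}=\{\alpha\in M:f(\alpha)=\beta,\ \gamma(\alpha)=\gamma\}$$
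is bounded in $\delta$, and hence thin. We can therefore choose $n(\alpha)$ so large that the sequences $s_\alpha=\eta_\alpha|n(\alpha)$ satisfy:

- $\alpha\mapsto s_\alpha$ is countable-to-one on each $M_{\beta,\gamma}$;
- $f(\alpha)$ is an entry of $s_\alpha$;
- the largest entry $\max s_\alpha$ exceeds $\gamma(\alpha)$.

Given $s_\alpha$, there are finitely many possibilities for $\beta=f(\alpha)$. Each of them determines $\gamma(\alpha)=\max(D_\beta\cap\max s_\alpha)$. So $\alpha\mapsto s_\alpha$ is countable-to-one on all of $M$, and $M$ is thin. This contradiction proves FRP. ∎
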